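\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Lb}{\overline{\mathbb{L}}_2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{An exact oracle inequality\\ for density estimation with $\LL_2$-loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate a square-integrable density from $n$ i.i.d.\ observations, using a countable family of possibly nonlinear models with bounded metric dimensions. For a probability reference measure, Birg\'e (2014) bounded the $\LL_2$-risk by a large multiple of the squared bias plus a remainder which contains the logarithm of a truncation level. He asked whether this logarithm is needed. We remove it, and we also give the squared bias the coefficient one. The reference measure may be any $\sigma$-finite measure, and neither the density nor the models need be bounded. When the measure has no atoms, our remainder is optimal up to a universal factor in a neighbourhood of every density. The main tool is a representation of the squared $\LL_2$-distance as an integral of logarithmic losses, one for each height of the density. It also answers a question of Bellec (2017) on adaptive aggregation with nonuniform weights.
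\end{abstract}

\noindent{\it Key words and phrases.} Density estimation, $\LL_2$-loss, model selection, aggregation, exact oracle inequality, unbounded densities.

\section{Introduction}
Let $X_1,\dots,X_n$ be i.i.d.\ with an unknown density $s$ with respect to a $\sigma$-finite measure $\mu$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\LL_2(\mu)$, and $\Lb$ for the set of probability densities in this space. Our only assumption on $s$ is that $s\in\Lb$. An estimator $\widehat s$ is a measurable function of the sample with values in $\LL_2(\mu)$, and its risk is $\E_s\|s-\widehat s\|^2$. A \emph{model} is a nonempty subset $S$ of $\LL_2(\mu)$, and $d(s,S)=\inf_{t\in S}\|s-t\|$.

\subsection{The example of projection estimators}
When $S$ is a linear space with orthonormal basis $\varphi_1,\dots,\varphi_k$, the projection estimator $\widehat s=n^{-1}\sum_{i,j}\varphi_j(X_i)\varphi_j$ satisfies
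\begin{equation}\label{proj}
\E_s\|s-\widehat s\|^2\le d^2(s,S)+\|s\|_\infty\,k/n .
\end{equation}
This inequality is \emph{exact}, meaning that the squared bias has coefficient one. Its remainder is linear in $\|s\|_\infty$, a quantity that the estimator does not use. We want to keep these properties for nonlinear models and for many models at once, and to have a useful bound when $s$ is unbounded.

\subsection{Model based estimation}
We measure the size of a model as in Birg\'e (2006, 2014).

\begin{definition}\label{dim}
A model $S$ has metric dimension bounded by $D\ge0$ if, for each $\eta>0$, some set $S_\eta\subset\LL_2(\mu)$ has the following two properties. Every point of $S$ is at distance at most $\eta$ from a point of $S_\eta$. For $x\ge2$, every open ball of $\LL_2(\mu)$ with radius $x\eta$ contains at most $\exp(Dx^2)$ points of $S_\eta$.
\end{definition}

One can take $D=0$ for a single point and $D=k/2$ for a subset of a $k$-dimensional linear space (Birg\'e, 2006). Our remainders will be expressed through the functions
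\begin{equation}\label{QR}
Q_s(z)=\int(s-z)_+^2\,d\mu,\qquad R_s(x)=\inf_{z>0}\{zx+Q_s(z)\},\qquad x>0 .
\end{equation}
Note that $R_s(x)\le x\|s\|_\infty$, and that $R_s(x)\to0$ as $x\to0$ for every $s\in\Lb$.

\subsection{About this paper}
Given models $S_m$ with metric dimensions bounded by $D_m$, and weights with $\sum_me^{-\Delta_m}\le1$, we build an estimator such that
\begin{equation}\label{intro}
\E_s\|s-\widetilde s\|^2\le\inf_m\left\{d^2(s,S_m)+C\,R_s\Big(\frac{D_m+\Delta_m+1}{n}\Big)\right\}\quad\mbox{for all }s\in\Lb,
\end{equation}
where $C$ is universal. This is a consequence of Theorem~\ref{main}, which also bounds the higher moments of the excess loss. Matching lower bounds show that $R_s$ is the right function here.

Section~\ref{known} reviews earlier work. Section~\ref{results} contains the main results and Section~\ref{appl} some applications. The three procedures from which $\widetilde s$ is assembled are described and analysed in Section~\ref{constr}. Two lemmas and the lower bounds are proved in Section~\ref{proofs}.

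\section{Model selection}\label{known}
From now on $\M$ is a finite or countable index set and, unless otherwise stated, the weights satisfy
\begin{equation}\label{kraft}
\sum_{m\in\M}e^{-\Delta_m}\le1 .
\end{equation}

\subsection{What is known}
The closest result is Theorem~3 of Birg\'e (2014). It assumes that $\mu$ is a probability, $n\ge2$, $D_m\ge1/2$ and, instead of \eqref{kraft}, $\Sigma=1+\sum_me^{-\Delta_m}<\infty$. For each $A\ge1$ it provides an estimator such that, for $s\in\Lb$ and $1\le q<2A/\log2$,
\begin{equation}\label{birge}
\E_s\|s-\widetilde s\|^q\le C(A,q)\,\Sigma\inf_{z\ge2,\ m}\left[d^q(s,S_m)+\Big(\frac{z(D_m\vee\Delta_m\vee\log z)}{n}\Big)^{q/2}+Q_s(z)^{q/2}\right].
\end{equation}
Section~3.3 of that paper leaves open the necessity of $\log z$. We know of no later improvement of \eqref{birge} at this level of generality.

Exact inequalities are available for special models. Rigollet and Tsybakov (2007) treat the linear span and the convex hull of a finite set. Juditsky, Rigollet and Tsybakov (2008) treat the finite set itself, given a bound on $\|s\|_\infty$. For finitely many functions $t_m$ bounded by $B$, and $\|s\|_\infty\le L$, Bellec (2017, Section~3) obtains, with probability at least $1-e^{-\xi}$,
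\begin{equation}\label{bellec}
\|s-\widehat s\|^2\le\min_m\left\{\|s-t_m\|^2+\Big(4L+\frac{8B}{3}\Big)\frac{\Delta_m+\xi}{n}\right\}.
\end{equation}
His estimator uses $L$ unless the weights are equal, and he asks whether an optimal and fully adaptive one exists for unequal weights. He also shows that a remainder of order $1/n$ is out of reach if $\widehat s$ has to be one of the $t_m$. An estimator satisfying \eqref{intro} must therefore be allowed to leave the union of the models.

Other works relax boundedness in particular settings. Lerasle and Oliveira (2011) use medians of means with models spanned by subsets of an orthonormal system, under moment conditions and with a leading constant larger than one. Baraud (2021) studies $\LL_2$-estimation on a single model. For smoothness classes, Goldenshluger and Lepski (2014) handle unbounded supports and Sart (2021) unbounded densities. Bounds that exploit the structure of special models may be smaller than any bound based on dimension alone, and \eqref{intro} does not replace them. In regression, exact inequalities for nonconvex classes under moment assumptions are due to Mendelson (2019).

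\subsection{Some notation}
The letter $C$ denotes universal constants, which may differ from one occurrence to the next. We put $Pf=\int fs\,d\mu$. The function $R_s$ is nondecreasing and
\begin{equation}\label{Rprop}
R_s(cx)\le cR_s(x)\ \mbox{ for }c\ge1,\qquad R_s(x)\le\|s\|^2\le(1+x^{-1})R_s(x).
\end{equation}
The last inequality comes from $\|s\|\le\|s\wedge z\|+\sqrt{Q_s(z)}\le\sqrt z+\sqrt{Q_s(z)}$ and the Cauchy--Schwarz inequality.

For a real random variable $Y$ and $p\ge1$ we set
\[
[Y]_p=\big(\E_s[(Y_+)^p]\big)^{1/p}.
\]
This quantity is monotone and subadditive in $Y$. We shall use the elementary implication
\begin{equation}\label{expo}
\E_se^V\le1\quad\Longrightarrow\quad \E_sV\le0,\qquad\PP_s[V>\xi]\le e^{-\xi},\qquad[V]_p\le p,
\end{equation}
the last bound being due to $(V_+)^p\le p^pe^V$.

\section{Main results}\label{results}

\subsection{Aggregation of bounded functions}
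For $z>0$ and a measurable function $t\ge0$, define the \emph{loss at height $z$} by
\[
\ell_z(s,t)=2\int\left[\int_{s(x)\vee z}^{t(x)\vee z}\Big(1-\frac{s(x)}{y}\Big)dy\right]d\mu(x).
\]
It is nonnegative and depends on $t$ only through $t\vee z$. Up to a term which does not involve $t$, it equals $2\int(t-z)_+\,d\mu-2P\log_+(t/z)$, a logarithmic loss of Poisson type. Lemma~\ref{layers} below shows that
\begin{equation}\label{identity}
\|s-t\|^2=\int_0^\infty\ell_z(s,t)\,dz .
\end{equation}
Our first estimator competes with a different function at each height.

\begin{theorem}\label{agg}
Let $t_m\in\LL_2(\mu)$, $m\in\M$, satisfy $0\le t_m\le B<\infty$, and let \eqref{kraft} hold. The estimator $\widehat s$ defined by \eqref{shat} below uses only the sample, the $t_m$ and the $\Delta_m$. For every $s\in\Lb$ and every nonrandom measurable map $z\mapsto m(z)$ from $(0,\infty)$ to $\M$,
\begin{equation}\label{aggbound}
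\|s-\widehat s\|^2\le\int_0^\infty\ell_z(s,t_{m(z)})\,dz+\frac4n\int_0^B\Delta_{m(z)}\,dz+\frac{8B}{n}V,
\end{equation}
where $V$ is a random variable such that $\E_se^V\le1$.
\end{theorem}

\subsection{General models}
Two more ingredients are needed, both proved in Section~\ref{constr}. The first is an exact inequality for one model.

\begin{proposition}\label{single}
Let $S$ have metric dimension bounded by $D$ and let $p\ge1$. There is an estimator $\widehat s$, with values in a separable subspace of $\LL_2(\mu)$, such that
\[
\big[\|s-\widehat s\|^2-d^2(s,S)\big]_p\le CR_s\Big(\frac{D+p}{n}\Big)\quad\mbox{for all }s\in\Lb .
\]
\end{proposition}

The second is a truncation level which suits all the members of a family at once.

\begin{proposition}\label{trunc}
Let $t_m$, $m\in\M$, be nonnegative elements of $\LL_2(\mu)$, let \eqref{kraft} hold and let $p\ge1$. There is a statistic $\widehat B\in[0,\infty)$ such that, for all $s\in\Lb$ and $m\in\M$,
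\begin{align}
\frac pn\,[\widehat B]_p&\le CR_s\Big(\frac pn\Big),\label{B1}\\
\big[\|s-t_m\wedge\widehat B\|^2-\|s-t_m\|^2\big]_p&\le CR_s\Big(\frac{\Delta_m+p}{n}\Big).\label{B2}
\end{align}
\end{proposition}

Let us combine these results. Fix $p\ge1$, suppose that $n\ge3$ and take three disjoint subsamples of size $N=\lfloor n/3\rfloor\ge n/5$.
\begin{enumerate}
\item With the first, build the estimator $\widehat s_m$ of Proposition~\ref{single} for each model $S_m$. Set $t_m=(\widehat s_m)_+$, which is at least as close to $s$ as $\widehat s_m$. By separability, we may take $t_m(x)$ jointly measurable in $x$ and the data.
\item With the second, compute the level $\widehat B$ of Proposition~\ref{trunc} for the family $(t_m)$.
\item With the third, apply Theorem~\ref{agg} to the functions $t_m\wedge\widehat B$, with weights $\Delta_m+\log2$, together with the function $0$, with weight $\log2$. Call the result $\widetilde s$.
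\end{enumerate}
Fix $m$ and $z>0$. In \eqref{aggbound}, use $t_m\wedge\widehat B$ at the heights $y\le z$ and $0$ at the heights $y>z$. For $y>z$ we have $\ell_y(s,0)=\ell_y(s,s\wedge z)$. Since the losses are nonnegative, \eqref{identity} gives
\[
\int_0^z\ell_y(s,t_m\wedge\widehat B)\,dy\le\|s-t_m\wedge\widehat B\|^2,\qquad
\int_z^\infty\ell_y(s,0)\,dy\le\|s-s\wedge z\|^2=Q_s(z).
\]
Therefore
\[
\|s-\widetilde s\|^2-\|s-t_m\wedge\widehat B\|^2\le Q_s(z)+\frac{4z\Delta_m}{N}+\frac{(4\log2+8V)\widehat B}{N},
\]
where the conditional expectation of $e^V$, given the first two subsamples, is at most one. The point is that $\Delta_m$ is multiplied by $z$ and not by $\widehat B$, which may be much larger. By \eqref{expo}, applied conditionally, $[\widehat BV]_p\le p[\widehat B]_p$. Hence
\[
\big[\|s-\widetilde s\|^2-\|s-t_m\wedge\widehat B\|^2\big]_p\le Q_s(z)+\frac{4z\Delta_m}{N}+\frac{11p}{N}[\widehat B]_p .
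\]
We minimize over $z$, use \eqref{B1}, and add \eqref{B2} and the bound of Proposition~\ref{single}. This is legitimate because \eqref{B1} and \eqref{B2} hold conditionally on the first subsample, with nonrandom right-hand sides. By \eqref{Rprop} we may then replace $N$ by $n$. For $n\le2$ we take $\widetilde s=0$ and use $\|s\|^2\le3R_s(1/2)$. We have proved our main result.

\begin{theorem}\label{main}
There is a universal constant $C$ with the following property. Let $\mu$ be $\sigma$-finite, $n\ge1$ and $p\ge1$. Let $S_m$, $m\in\M$, be models with metric dimensions bounded by $D_m\ge0$, and let \eqref{kraft} hold. There is an estimator $\widetilde s$ such that, for all $s\in\Lb$ and all $m\in\M$,
\begin{equation}\label{mainbound}
\big[\|s-\widetilde s\|^2-d^2(s,S_m)\big]_p\le CR_s\Big(\frac{D_m+\Delta_m+p}{n}\Big).
\end{equation}
Consequently, for $1\le q\le2p$,
\begin{equation}\label{mainq}
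\big(\E_s\|s-\widetilde s\|^q\big)^{2/q}\le\inf_{m\in\M}\left\{d^2(s,S_m)+C\inf_{z>0}\Big[\frac{z(D_m+\Delta_m+p)}{n}+Q_s(z)\Big]\right\}.
\end{equation}
In particular, for $p=1$ and bounded $s$,
\[
\E_s\|s-\widetilde s\|^2\le\inf_{m\in\M}\left\{d^2(s,S_m)+C\|s\|_\infty\frac{D_m+\Delta_m+1}{n}\right\}.
\]
\end{theorem}

\subsection{Lower bounds}
That $D\|s\|_\infty/n$ is unavoidable for \emph{some} densities is known; see Proposition~2 of Birg\'e (2014). The next statement applies around \emph{each} density.

\begin{theorem}\label{lower}
Assume that $\mu$ has no atoms. Let $s\in\Lb$ and $\mathcal U=\{t\in\Lb:\ s/2\le t\le3s/2\}$.

i) For each integer $1\le D\le n$, there is $S\subset\mathcal U$ with $2^D$ elements such that every estimator satisfies
\[
\max_{t\in S}\E_t\|t-\widehat s\|^2\ge R_s(D/n)/16 .
\]

ii) For $1\le p\le n$, there is $S\subset\mathcal U$ with two elements such that every estimator satisfies
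\[
\max_{t\in S}\big(\E_t\|t-\widehat s\|^{2p}\big)^{1/p}\ge R_s(p/n)/66 .
\]
\end{theorem}

For $t\in\mathcal U$ we have $Q_t(3z/2)\le(9/4)Q_s(z)$, hence $R_t\le(9/4)R_s$. The set in i) can be viewed as one model with metric dimension bounded by $D$, or as $2^D$ one-point models with weights $D$. The dependence of \eqref{mainbound} on each of $D_m$, $\Delta_m$ and $p$ is thus optimal up to a universal factor.

\subsection{Some remarks}
Theorem~\ref{main} implies \eqref{birge} without $\log z$. To see this, take $p=A/\log2$ and the weights $\Delta_m+\log\Sigma$. In \eqref{mainq}, the factor $\Sigma$ has then become an additive $\log\Sigma$, the factor $C(A,q)$ has become an additive $p$, and neither affects the bias. Markov's inequality also shows that, with probability at least $1-e^{-p}$, the loss $\|s-\widetilde s\|^2$ is bounded by the right-hand side of \eqref{mainq} with $eC$ in place of $C$.

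When $\mu$ is finite, $\Lb$ is closed and convex, so projecting $\widetilde s$ on it gives a true density with the same guarantees. Our constant $C$ is large, and the estimator of Proposition~\ref{single} is an abstract one. The other two steps are given by explicit formulas.

The estimator depends on $p$, as Birg\'e's depends on $A$. This cannot be avoided.

\begin{proposition}\label{allp}
Let $\mu$ be the Lebesgue measure on $[0,1]$, $u=1$, $K\ge1$, $n\ge128K$, $L\ge2$ and $p=256K$. There is a density $t$ with $\|t\|_\infty=L$ such that, for every estimator,
\[
\E_t\|t-\widehat s\|^2\le KL/n\quad\Longrightarrow\quad\big(\E_u\|u-\widehat s\|^{2p}\big)^{1/p}\ge K\sqrt L/n .
\]
\end{proposition}

Since $L$ is arbitrary, Theorem~\ref{main} fails for the model $\{t,u\}$ if one estimator is required to serve for all $p$, even if $C$ may depend on $p$.

\section{Some applications}\label{appl}

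\subsection{Aggregation of preliminary estimators}
Here the $t_m$ are fixed functions, typically computed from an independent sample. Replace them by their positive parts and take $m(z)$ constant in Theorem~\ref{agg}. By \eqref{identity} and \eqref{expo} we get the following.

\begin{corollary}
Assume \eqref{kraft} and let $t_m\in\LL_2(\mu)$ satisfy $\|t_m\|_\infty\le B$. There is an estimator such that, for all $s\in\Lb$ and $\xi>0$, with probability at least $1-e^{-\xi}$,
\[
\|s-\widehat s\|^2\le\inf_{m}\left\{\|s-t_m\|^2+\frac{4B\Delta_m}{n}\right\}+\frac{8B\xi}{n}.
\]
The same bound holds in expectation without the last term.
\end{corollary}

This answers Bellec's question. The number $L$ of \eqref{bellec} has disappeared from the estimator, and also from the bound. Our aggregate need not be a convex combination of the $t_m$.

Theorem~\ref{main} covers unbounded $t_m$, with $D_m=0$, as well as sparse linear aggregation. Given $t_1,\dots,t_M\in\LL_2(\mu)$ and a nonempty $m\subset\{1,\dots,M\}$, let $S_m$ be the span of $\{t_j,\,j\in m\}$. The weights $\Delta_m=|m|(2+\log(M/|m|))$ satisfy \eqref{kraft}, and we obtain an exact form of Corollary~2 of Birg\'e (2014):
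\[
\E_s\|s-\widetilde s\|^2\le\min_m\left\{d^2(s,S_m)+CR_s\Big(\frac{|m|\log(eM/|m|)}{n}\Big)\right\}.
\]

\subsection{A nonlinear model}
Birg\'e (2014, Proposition~3 and Section~4.5) considers the densities
\[
s_\theta=\theta^{-2}\one_{[0,\theta^3]}+(1+\theta+\theta^2)^{-1}\one_{(\theta^3,1]},\qquad0<\theta\le1/3,
\]
which form a model with metric dimension bounded by $2$. He proves a two-point lower bound of order $\theta^{-1}[(n\theta)^{-1}\wedge1]$, and an upper bound in which $(n\theta)^{-1}$ is multiplied by $\log(1/\theta)$. As $\|s_\theta\|_\infty=\theta^{-2}$ and $\|s_\theta\|^2\le2/\theta$, Theorem~\ref{main} closes this gap:
\[
\E_{s_\theta}\|s_\theta-\widetilde s\|^2\le C\theta^{-1}\big[(n\theta)^{-1}\wedge1\big].
\]

\subsection{Using different functions at different heights}
Letting $m(z)$ vary in Theorem~\ref{agg} can gain a power of $n$. On $[0,2]$, let $t_0=\sqrt n\,\one_{(1,\,1+1/(2\sqrt n)]}$ and $t_m=t_0+f_m$ for $1\le m\le M=\lceil e^{\sqrt n}\rceil$. Here the $f_m$ are any functions supported by $[0,1]$, with values in $[0,1]$ and integral $1/2$. Take $\Delta_0=\log2$ and $\Delta_m=\log(2M)$, and let $s=t_k$ with $k\ge1$.

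We have $\|s-t_0\|^2\ge1/4$ and $R_s(\Delta_m/n)\ge1/8$ for $m\ge1$. So the bounds \eqref{birge} and \eqref{intro}, for these one-point models, do not tend to zero. On the other hand, with $m(z)=k$ for $z\le1$ and $m(z)=0$ for $z>1$, all the losses $\ell_z(s,t_{m(z)})$ vanish. Theorem~\ref{agg} then gives $\E_s\|s-\widehat s\|^2\le Cn^{-1/2}$.

\section{The construction of the estimators}\label{constr}

\subsection{Aggregation height by height}
At each height we run a progressive mixture, in the manner of Yang (2000) and Catoni (2004). To control deviations we use the midpoint modification of van der Hoeven, Zhivotovskiy and Cesa-Bianchi (2023). Writing a loss as a mixture of simpler ones is a classical device (Schervish, 1989), and Korotin, V'yugin and Burnaev (2021) aggregate integral losses one component at a time. The components used here are logarithmic, so that they can be mixed without any bound on $s$.

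\subsubsection{Decomposing the loss}
For $x\ge0$ and $v\ge z>0$, let
\begin{equation}\label{kz}
k_z(x,v)=2\int_{x\vee z}^v\Big(1-\frac xy\Big)dy
=2\Big[v-z-x\log\frac vz\Big]-2\Big[(x-z)_+-x\log_+\frac xz\Big].
\end{equation}
The first expression shows that $k_z\ge0$, both for $x\ge z$ and for $x<z$. By definition $\ell_z(s,t)=\int k_z(s,t\vee z)\,d\mu$. The next lemma allows us to put together functions chosen separately at each height.

\begin{lemma}\label{layers}
Let $z\mapsto v_z$ be measurable with $z\le v_z\le B\vee z$ for some finite $B$, and set $t=\int_0^\infty\log(v_z/z)\,dz$. Then, for all $x\ge0$,
\[
(x-t)^2\le\int_0^\infty k_z(x,v_z)\,dz .
\]
If $v_z=y\vee z$ for some $y\ge0$, then $t=y$ and equality holds.
\end{lemma}

\begin{proof}
We have $\int_0^\infty(x-z)_+\,dz=x^2/2$ and $\int_0^\infty\log_+(x/z)\,dz=x$. With $A=2\int_0^\infty(v_z-z)\,dz$, \eqref{kz} therefore gives
\[
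\int_0^\infty k_z(x,v_z)\,dz=A-2xt+x^2 .
\]
The left-hand side is nonnegative for every $x\ge0$. Taking $x=t$ yields $A\ge t^2$, whence the inequality. If $v_z=y\vee z$, then $A=y^2$ and $t=y$.
\end{proof}

Identity \eqref{identity} follows by Tonelli's theorem.

\subsubsection{The procedure}
Fix $z>0$, which we omit from the notation for the moment. Put $v_m=t_m\vee z$, $a(v)=\int(v-z)\,d\mu$ and $a_m=a(v_m)$. Note that $a_m\le\|t_m\|^2/z<\infty$. Starting from $w_{m,0}=e^{-\Delta_m}$, define for $1\le i\le n$
\[
\widehat v_i=\frac{\sum_mw_{m,i-1}e^{-a_m/2}\,v_m}{\sum_mw_{m,i-1}e^{-a_m/2}},\qquad
w_{m,i}=w_{m,i-1}\,e^{(a(\widehat v_i)-a_m)/2}\,\frac{v_m(X_i)+\widehat v_i(X_i)}{2\widehat v_i(X_i)} .
\]
The number $a(\widehat v_i)$ is the average of the $a_m$ with weights proportional to $w_{m,i-1}e^{-a_m/2}$. By Jensen's inequality for the exponential, it is finite and
\[
\sum_mw_{m,i}=e^{a(\widehat v_i)/2}\sum_mw_{m,i-1}e^{-a_m/2}\le\sum_mw_{m,i-1}.
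\]
So the recursion is well defined and $w_{m,n}\le1$ for all $m$. Restoring the index $z$, we have $z\le\widehat v_{i,z}\le B\vee z$, and we set
\begin{equation}\label{shat}
\widehat s=\frac1n\sum_{i=1}^n\int_0^\infty\log\frac{\widehat v_{i,z}}{z}\,dz .
\end{equation}

\subsubsection{Proof of Theorem~\ref{agg}}
If $B=0$, then $\widehat s=0$ and the result is \eqref{identity}, with $V=0$. Let $B>0$. By convexity and Lemma~\ref{layers},
\begin{equation}\label{recomb}
\|s-\widehat s\|^2\le\int_0^\infty\frac1n\sum_{i=1}^n\ell_z(s,\widehat v_{i,z})\,dz .
\end{equation}
For $z\ge B$ the integrand equals $\ell_z(s,t_{m(z)})$, because $\widehat v_{i,z}=t_{m(z)}\vee z=z$.

Now fix $z<B$ and write $m=m(z)$, $L=\log(B/z)$ and $r_i=v_m/\widehat v_i$. The function $r_i$ depends only on $X_1,\dots,X_{i-1}$, and $|\log r_i|\le L$. By \eqref{kz},
\[
\ell_z(s,\widehat v_i)=\ell_z(s,t_m)+2\big[a(\widehat v_i)-a_m+P\log r_i\big].
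\]
The inequality $\log w_{m,n}\le0$ reads
\[
\sum_{i=1}^n\big[a(\widehat v_i)-a_m\big]\le2\Delta_m-2\sum_{i=1}^n\log\frac{1+r_i(X_i)}2 .
\]
Hence
\begin{equation}\label{oneheight}
\frac1n\sum_{i=1}^n\ell_z(s,\widehat v_i)\le\ell_z(s,t_m)+\frac{4\Delta_m+2U_z}{n},\qquad
U_z=\sum_{i=1}^n\Big[P\log r_i-2\log\frac{1+r_i(X_i)}2\Big].
\end{equation}

Let $\lambda=\lambda_z=1/(2+2L)$. We claim that
\begin{equation}\label{elem}
\Big(\frac{1+e^x}{2}\Big)^{-2\lambda}\le1-\lambda x\quad\mbox{for }x\le L .
\end{equation}
Indeed, the function $2\lambda\log((1+e^x)/2)+\log(1-\lambda x)$ vanishes at $0$, and its derivative has the sign of $1-e^{-x}-x/(1+L)$. This is nonpositive for $x\le0$, since $1-e^{-x}\le x$. It is nonnegative on $[0,L]$, since $1-e^{-x}\ge x/(1+x)$ there. This proves \eqref{elem}, which implies
\[
\E_s\left[\Big(\frac{1+r_i(X_i)}2\Big)^{-2\lambda}\,\Big|\,X_1,\dots,X_{i-1}\right]\le1-\lambda P\log r_i\le e^{-\lambda P\log r_i}.
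\]
By successive conditioning, $\E_s\exp(\lambda_zU_z)\le1$.

Set $V=(4B)^{-1}\int_0^BU_z\,dz$, which is finite because $|U_z|\le3n\log(B/z)$. Since $\int_0^B\lambda_z^{-1}dz=4B$, Jensen's inequality gives
\[
\E_se^V\le\int_0^B\E_s\exp(\lambda_zU_z)\,\frac{dz}{4B\lambda_z}\le1 .
\]
Inserting \eqref{oneheight} in \eqref{recomb} yields \eqref{aggbound}. With a constant $m(z)$, this also shows that $\widehat s\in\LL_2(\mu)$.\qed

\subsection{Choosing the truncation level: proof of Proposition~\ref{trunc}}
For $m\in\M$ and $j\in\mathbb Z$, define
\[
g_{m,j}=(2^{-j}t_m-1)_+\wedge1,\qquad G_{m,j}=\int g_{m,j}\,d\mu<\infty,\qquad N_{m,j}=\sum_{i=1}^ng_{m,j}(X_i).
\]
Call $j$ \emph{active} if, for some $m$,
\[
N_{m,j}>x_{m,j}:=n2^{j-1}G_{m,j}+\Delta_m+4p .
\]
Let $\widehat B=\sup\{2^{j+1}:j\mbox{ active}\}$, with $\sup\emptyset=0$. We shall see that $\widehat B<\infty$ a.s., and we reset it to $0$ when it is infinite. The threshold contains no term that pays for a union bound over $j$. None is needed, because binomial tails make false alarms summably rare at great heights. This is why $\log z$ disappears.

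\medskip\noindent\emph{Proof of \eqref{B1}.} Fix $z>0$ and set $b=9e^4(z+nQ_s(z)/p)$. Since $0\le g_{m,j}\le1$,
\[
Pg_{m,j}\le zG_{m,j}+\sqrt{Q_s(z)G_{m,j}} .
\]
Moreover $x_{m,j}\ge n2^{j-1}G_{m,j}$ and $x_{m,j}\ge(8np\,2^jG_{m,j})^{1/2}$. For $2^j\ge b$ it follows that
\[
\frac{nPg_{m,j}}{x_{m,j}}\le\frac{2z}{2^j}+\sqrt{\frac{nQ_s(z)}{8p\,2^j}}\le e^{-2}\sqrt{b2^{-j}} .
\]
By Chernoff's bound, a sum of independent $[0,1]$-valued variables with expectation $\nu$ exceeds $x>\nu$ with probability at most $(e\nu/x)^x$. Thus, for $2^j\ge b$,
\[
\PP_s[j\mbox{ is active}]\le\sum_m\big(e^{-1}\sqrt{b2^{-j}}\big)^{\Delta_m+4p}\le(b2^{-j})^{2p}.
\]
By Minkowski's inequality,
\[
[\widehat B]_p\le2b+\sum_{j:\,2^j\ge b}2^{j+1}(b2^{-j})^2\le6b .
\]
In particular $\widehat B<\infty$ a.s. We multiply by $p/n$ and minimize over $z$.

\medskip\noindent\emph{Proof of \eqref{B2}.} Fix $m$ and $z>0$. Since $\int_{2^j}^{2^{j+1}}\one_{\{t_m>y\}}dy=2^jg_{m,j}$, we have pointwise
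\[
(s-t_m\wedge\widehat B)^2-(s-t_m)^2=2\int_{\widehat B}^\infty(s-y)\one_{\{t_m>y\}}\,dy\le\sum_{j:\,2^j\ge\widehat B}2^{j+1}(s-2^j)g_{m,j}.
\]
The sum of the absolute values of the terms is at most $2st_m+t_m^2$. We may therefore integrate term by term:
\begin{equation}\label{cut}
\|s-t_m\wedge\widehat B\|^2-\|s-t_m\|^2\le\sum_{j:\,2^j\ge\widehat B}2^{j+1}\big(Pg_{m,j}-2^jG_{m,j}\big).
\end{equation}
The terms with $2^j>2z$ contribute at most
\[
\sum_{j:\,2^j>2z}2^{j+1}\int(s-2^j)_+\,d\mu\le4\int_z^\infty\!\!\int(s-y)_+\,d\mu\,dy=2Q_s(z).
\]
For the others, let $V_j=nPg_{m,j}/2-N_{m,j}$. As $e^{-u}\le1-u/2$ on $[0,1]$, we have $\E_se^{V_j}\le1$, so $[V_j]_p\le p$. Almost surely, no index $j$ occurring in \eqref{cut} is active, so that for these indices
\[
Pg_{m,j}-2^jG_{m,j}\le\frac2n\big((V_j)_++\Delta_m+4p\big).
\]
Since $\sum_{2^j\le2z}2^{j+1}\le8z$, the left-hand side of \eqref{B2} is at most $16z(\Delta_m+5p)/n+2Q_s(z)$. We minimize over $z$.\qed

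\subsection{Estimation on one model: proof of Proposition~\ref{single}}
We first estimate $Pf$ for a given $f\in\LL_2(\mu)$ by a median of means (Nemirovsky and Yudin, 1983). Let $k\ge1$ be an integer. If $2k-1\le n$, let $M_k(f)$ be the median of the empirical means of $f$ over $2k-1$ disjoint blocks of $\lfloor n/(2k-1)\rfloor$ observations. Otherwise let $M_k(f)=0$. In both cases $M_k(-f)=-M_k(f)$. Although $f(X_1)$ may have infinite variance, the following holds.

\begin{lemma}\label{mom}
For $s\in\Lb$, $f\in\LL_2(\mu)$ and $y\ge1$,
\[
\PP_s\Big[|M_k(f)-Pf|>20y\|f\|\sqrt{R_s(k/n)}\Big]\le y^{-k}.
\]
\end{lemma}

The next lemma turns pairwise comparisons into an exact inequality. Its negative quadratic term is that of $Q$-aggregation (Dai, Rigollet and Zhang, 2012; Bellec, 2017). Since medians are not linear, we obtain it by a minimax argument instead of minimizing an empirical criterion.

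\begin{lemma}\label{game}
Let $S_0$ be a nonempty countable subset of a real Hilbert space $H$. To each $T:S_0^2\to\mathbb R$ with $T(t,u)=-T(u,t)$ one can associate, measurably, a point $\widehat s$ of the closed span of $S_0$ such that, for all $s\in H$ and $u\in S_0$,
\begin{equation}\label{gamebound}
\|s-\widehat s\|^2\le\|s-u\|^2+\sup_{t\in S_0}\Big\{2\big[T(t,u)-\langle s,t-u\rangle\big]-\tfrac12\|t-u\|^2\Big\}.
\end{equation}
\end{lemma}

We build $T$ by summing medians of means along a chain, an idea used for uniform mean estimation by Bartl and Mendelson (2025). Our chain starts at the scale of $\|t-u\|$, so the accuracy $R_s$ need not be known.

Definition~\ref{dim} gives maps $\pi_j:S\to S_{2^j}$, $j\in\mathbb Z$, with $\|t-\pi_jt\|\le2^j$. The nets are countable, so $S$ has a countable dense subset $S_0$. We fix a version of each function in the nets. For $t\ne u$ in $S_0$, let $j=j(t,u)$ be defined by $2^{j-1}<\|t-u\|\le2^j$, and set
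\[
f_0=\pi_jt-\pi_ju,\qquad f_l=(\pi_{j-l}t-\pi_{j-l+1}t)-(\pi_{j-l}u-\pi_{j-l+1}u)\quad\mbox{for }l\ge1 .
\]
Then $\|f_l\|\le6\cdot2^{j-l}$ and $\sum_{l\ge0}f_l=t-u$ in $\LL_2(\mu)$. With $k=\lceil16D+6p\rceil$, let
\[
T(t,u)=\sum_{l\ge0}M_{k(l+1)}(f_l)
\]
if the series converges. Set $T(t,u)=0$ if it does not, or if $t=u$. The function $T$ is antisymmetric, and we let $\widehat s$ be given by Lemma~\ref{game}.

Fix $u\in S_0$ and $j\in\mathbb Z$, and let $t$ range over the points of $S_0$ with $j(t,u)=j$. We have $\|\pi_jt-u\|<4\cdot2^j$, and $\|\pi_it-\pi_{i+1}t\|<4\cdot2^i$ for all $i$. By Definition~\ref{dim} with $x=4$, the sequence $(\pi_jt,\dots,\pi_{j-l}t)$ takes at most $e^{16D(l+1)}$ values, and so does $f_l$. Let $y\ge2$ and apply Lemma~\ref{mom} to each of these values, with $k(l+1)$ and $ey$ in place of $k$ and $y$. The total failure probability is at most
\[
\sum_{l\ge0}e^{16D(l+1)}(ey)^{-k(l+1)}\le2y^{-k}\le2y^{-6p}.
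\]
Outside this event all the series converge. By \eqref{Rprop} and $\sum_l2^{-l}\sqrt{l+1}\le3$,
\[
|T(t,u)-P(t-u)|\le120\,ey\,2^j\sqrt{R_s(k/n)}\sum_{l\ge0}2^{-l}\sqrt{l+1}\le y2^j\rho,
\]
where $\rho=1000\sqrt{R_s(k/n)}>0$. Let $Y_j$ be the supremum of $|T(t,u)-P(t-u)|/(2^j\rho)$ over these $t$, with $Y_j=0$ if there are none. Integrating its tail,
\[
\E_sY_j^{3p}\le2^{3p}+\int_2^\infty6p\,y^{-3p-1}\,dy\le3^{3p}.
\]
By \eqref{gamebound} and the inequality $(a-b)_+\le a\wedge(a^3/b^2)$ for $a\ge0$, $b>0$,
\[
\|s-\widehat s\|^2-\|s-u\|^2\le\sum_{j\in\mathbb Z}\Big(2^{j+1}\rho Y_j-\frac{4^j}8\Big)_+
\le\sum_{j:\,2^j\le\rho}2^{j+1}\rho Y_j+\sum_{j:\,2^j>\rho}512\cdot2^{-j}\rho^3Y_j^3 .
\]
Since $[Y_j]_p\le3$ and $[Y_j^3]_p\le27$, we get $[\|s-\widehat s\|^2-\|s-u\|^2]_p\le C\rho^2$. We conclude by letting $\|s-u\|$ tend to $d(s,S)$ and using $k\le16(D+p)$.\qed

\section{Proofs}\label{proofs}

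\subsection{Proof of Lemma~\ref{mom}}
We may assume that $\|f\|>0$. If $2k-1>n$, then $k/n>1/2$ and \eqref{Rprop} gives $|Pf|\le\|f\|\sqrt{3R_s(k/n)}$, so the event is empty.

Otherwise each block has size at least $n/(4k)$. Let $\overline f$ be the mean of $f$ over one block and let $z>0$. Split $f$ into $f\one_{\{s\le2z\}}$ and $f\one_{\{s>2z\}}$. The first part has second moment at most $2z\|f\|^2$. As $s\le2(s-z)$ on $\{s>2z\}$, the second has first absolute moment at most $2\|f\|\sqrt{Q_s(z)}$. Therefore
\[
\E_s|\overline f-Pf|\le\|f\|\Big(\sqrt{8zk/n}+4\sqrt{Q_s(z)}\Big)\le5\|f\|\sqrt{zk/n+Q_s(z)} .
\]
We minimize over $z$. By Markov's inequality, each block mean deviates from $Pf$ by more than $20y\|f\|\sqrt{R_s(k/n)}$ with probability at most $1/(4y)$. If the median does so, then so do at least $k$ block means. This has probability at most $\binom{2k-1}{k}(4y)^{-k}\le y^{-k}$.\qed

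\subsection{Proof of Lemma~\ref{game}}
Enumerate $S_0$ as $t_1,t_2,\dots$, with repetitions if it is finite, and fix $N\ge1$. For a probability vector $\lambda$ on $\{1,\dots,N\}$, set $t_\lambda=\sum_i\lambda_it_i$ and
\[
F_j(\lambda)=\|t_\lambda\|^2-\|t_j\|^2+\sum_{i=1}^N\lambda_i\Big[\tfrac12\|t_i-t_j\|^2-2T(t_i,t_j)\Big],\qquad1\le j\le N .
\]
Each $F_j$ is continuous and convex. We have $\sum_j\lambda_jF_j(\lambda)=0$, because $T$ is antisymmetric and
\[
\tfrac12\sum_{i,j}\lambda_i\lambda_j\|t_i-t_j\|^2=\sum_j\lambda_j\|t_j\|^2-\|t_\lambda\|^2 .
\]
By the minimax theorem for continuous convex--concave functions on a product of simplices,
\[
\min_\lambda\max_jF_j(\lambda)=\max_\nu\min_\lambda\sum_j\nu_jF_j(\lambda)\le0 .
\]
Let $\lambda$ be the first rational probability vector, in a fixed enumeration, with $\max_jF_j(\lambda)<1/N$. Then $y_N=t_\lambda$ is a measurable function of $T$ and, for $j\le N$,
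\[
\|s-y_N\|^2-\|s-t_j\|^2=F_j(\lambda)+\sum_i\lambda_i\Big\{2\big[T(t_i,t_j)-\langle s,t_i-t_j\rangle\big]-\tfrac12\|t_i-t_j\|^2\Big\}.
\]
So $G(s)=\limsup_N\|s-y_N\|^2$ is at most the right-hand side of \eqref{gamebound}, for every $u\in S_0$.

If $(y_N)$ is unbounded, that right-hand side is always infinite and we set $\widehat s=0$. Otherwise we take the asymptotic centre of the sequence (Edelstein, 1972). The function $G(y)-\|y\|^2$ is convex and Lipschitz, so $G$ has a unique minimizer $\widehat s$ and
\begin{equation}\label{centre}
G(y)\ge G(\widehat s)+\|y-\widehat s\|^2\quad\mbox{for all }y\in H .
\end{equation}
Taking $y=s$ proves \eqref{gamebound}. Projection on the closed span $H_0$ of $S_0$ does not increase $G$, so $\widehat s\in H_0$. Finally, in a fixed dense sequence of $H_0$, take the first point at which $G<\inf G+1/r$. It is measurable in $T$ and tends to $\widehat s$ as $r\to\infty$ by \eqref{centre}. Hence $\widehat s$ is measurable.\qed

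\subsection{Proof of Theorem~\ref{lower}}
Let $0<x\le1$. The probability $P=s\cdot\mu$ has no atoms and $s>0$ $P$-a.s. So there are $z>0$ and a set $A$ with $\{s>z\}\subset A\subset\{s\ge z\}$ and $P(A)=x/2$. The integral $\int_As^2d\mu$ is at least $zx/2$ and at least $Q_s(z)$. Hence
\begin{equation}\label{top}
R_s(x)\le3\int_As^2\,d\mu .
\end{equation}

i) We follow the method of Assouad (1983). Take $x=D/n$ and partition $A$ into sets $A_i^+,A_i^-$, $1\le i\le D$, each of probability $1/(4n)$. The functions $\phi_i=(s/2)(\one_{A_i^+}-\one_{A_i^-})$ are orthogonal. Let $S\subset\mathcal U$ consist of the densities $s_\omega=s+\sum_i\omega_i\phi_i$, $\omega\in\{-1,1\}^D$. With $\widehat\omega_i=\langle\widehat s-s,\phi_i\rangle/\|\phi_i\|^2$, Bessel's inequality gives
\[
\|s_\omega-\widehat s\|^2\ge\sum_i(\widehat\omega_i-\omega_i)^2\|\phi_i\|^2 .
\]
Changing one sign moves the law of one observation by $1/(4n)$ in total variation, hence the law of the sample by at most $1/4$. Since $(\widehat\omega_i-1)^2+(\widehat\omega_i+1)^2\ge2$, the average over $\omega$ of $\E_{s_\omega}(\widehat\omega_i-\omega_i)^2$ is at least $3/4$. The average risk is therefore at least $\frac34\sum_i\|\phi_i\|^2=\frac3{16}\int_As^2d\mu$, and \eqref{top} concludes.

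ii) Take $x=p/n$ and split $A$ into two sets $A^\pm$ of equal probability. Let $\phi=(s/2)(\one_{A^+}-\one_{A^-})$ and $S=\{s+\phi,s-\phi\}$. The two laws of the sample coincide on the event that no observation falls in $A$, whose probability is $(1-p/(2n))^n\ge e^{-p}$. Any $\widehat s$ is at distance at least $\|\phi\|$ from one of the two densities. So
\[
\max_{t\in S}\E_t\|t-\widehat s\|^{2p}\ge\tfrac12e^{-p}\|\phi\|^{2p}.
\]
By \eqref{top}, $\|\phi\|^2\ge R_s(p/n)/12$, and $24e<66$.\qed

\subsection{Proof of Proposition~\ref{allp}}
Set $h=64K$. Let $t$ be equal to $L$ on $I=[0,h/(nL)]$ and constant elsewhere; this constant lies in $(0,1)$. Then
\[
\delta^2:=\|t-u\|^2\ge\frac{(L-1)^2h}{nL}\ge\frac{16KL}{n}.
\]
If $\E_t\|t-\widehat s\|^2\le KL/n$, Markov's inequality gives $\PP_t[\|t-\widehat s\|\ge\delta/2]\le1/4$. The number $N_I$ of observations in $I$ has mean $h$ under $t$, so $\PP_t[N_I>2h]\le1/2$. The event
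\[
\Omega=\{\|u-\widehat s\|>\delta/2,\ N_I\le2h\}
\]
therefore satisfies $\PP_t[\Omega]\ge1/4$. On $\Omega$ the likelihood ratio of $t$ to $u$ is at most $L^{2h}$, whence $\PP_u[\Omega]\ge L^{-2h}/4$. Since $p=4h$,
\[
\big(\E_u\|u-\widehat s\|^{2p}\big)^{1/p}\ge\frac{\delta^2}{4}\cdot\frac{1}{4\sqrt L}\ge\frac{K\sqrt L}{n},
\]
as claimed.\qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1mm}

ASSOUAD, P. (1983). Deux remarques sur l'estimation. {\it C. R. Acad. Sci. Paris S\'er. I} {\bf 296}, 1021--1024.

BARAUD, Y. (2021). Tests and estimation strategies associated to some loss functions. {\it Probab. Theory Related Fields} {\bf 180}, 799--846.

BARTL, D. and MENDELSON, S. (2025). Uniform mean estimation via generic chaining. arXiv:2502.15116.

BELLEC, P.C. (2017). Optimal exponential bounds for aggregation of density estimators. {\it Bernoulli} {\bf 23}, 219--248.

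BIRG\'E, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. {\it Ann. Inst. Henri Poincar\'e Probab. Statist.} {\bf 42}, 273--325.

BIRG\'E, L. (2014). Model selection for density estimation with $\LL_2$-loss. {\it Probab. Theory Related Fields} {\bf 158}, 533--574. Numbering as in arXiv:0808.1416, version of January 2013.

CATONI, O. (2004). {\it Statistical Learning Theory and Stochastic Optimization}. Lecture Notes in Math. {\bf 1851}. Springer, Berlin.

DAI, D., RIGOLLET, P. and ZHANG, T. (2012). Deviation optimal learning using greedy $Q$-aggregation. {\it Ann. Statist.} {\bf 40}, 1878--1905.

EDELSTEIN, M. (1972). The construction of an asymptotic center with a fixed-point property. {\it Bull. Amer. Math. Soc.} {\bf 78}, 206--208.

GOLDENSHLUGER, A. and LEPSKI, O. (2014). On adaptive minimax density estimation on $\mathbb R^d$. {\it Probab. Theory Related Fields} {\bf 159}, 479--543.

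van der HOEVEN, D., ZHIVOTOVSKIY, N. and CESA-BIANCHI, N. (2023). High-probability risk bounds via sequential predictors. arXiv:2308.07588.

JUDITSKY, A., RIGOLLET, P. and TSYBAKOV, A.B. (2008). Learning by mirror averaging. {\it Ann. Statist.} {\bf 36}, 2183--2206.

KOROTIN, A., V'YUGIN, V. and BURNAEV, E. (2021). Mixability of integral losses: a key to efficient online aggregation of functional and probabilistic forecasts. {\it Pattern Recognition} {\bf 120}. arXiv:1912.07048.

LERASLE, M. and OLIVEIRA, R.I. (2011). Robust empirical mean estimators. arXiv:1112.3914.

MENDELSON, S. (2019). An unrestricted learning procedure. {\it J. ACM} {\bf 66}(6).

NEMIROVSKY, A.S. and YUDIN, D.B. (1983). {\it Problem Complexity and Method Efficiency in Optimization}. Wiley, New York.

RIGOLLET, P. and TSYBAKOV, A.B. (2007). Linear and convex aggregation of density estimators. {\it Math. Methods Statist.} {\bf 16}, 260--280.

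SART, M. (2021). Minimax bounds for Besov classes in density estimation. {\it Electron. J. Statist.} {\bf 15}, 3184--3216.

SCHERVISH, M.J. (1989). A general method for comparing probability assessors. {\it Ann. Statist.} {\bf 17}, 1856--1879.

YANG, Y. (2000). Mixing strategies for density estimation. {\it Ann. Statist.} {\bf 28}, 75--87.

}
\end{document}
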